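\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=cyan, urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prevtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Tangent lines and three-point semigroups]{Tangent lines to the Hermitian curve and three-point Weierstrass semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matthews, Skabelund, and Wills proved that, for $q>3$, the Weierstrass semigroups at three rational points of the Hermitian curve over $\F_{q^2}$ are in bijection with the positive divisors of $q+1$. We give a short proof of their theorem, including the cases $q=2$ and $q=3$. By restricting homogeneous polynomials to the three tangent lines, we obtain an explicit membership test for each semigroup from one dimension count and one comparison of coefficients.
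\end{abstract}

\maketitle

\section{Introduction}

Weierstrass semigroups at several points of a curve go back to Arbarello, Cornalba, Griffiths, and Harris \cite{ACGH}, and much of the interest in them comes from algebraic geometry codes \cite{CarvalhoTorres}. For distinct rational points $P_1,P_2,P_3$ of a smooth projective curve $\mc X$ over a field $\F$, the semigroup in question is
\[
H(P_1,P_2,P_3)=\bigl\{a\in\N^3 : (f)_\infty=a_1P_1+a_2P_2+a_3P_3 \text{ for some } f\in\F(\mc X)^\times\bigr\},
\]
where $(f)_\infty$ is the pole divisor of $f$. The remaining elements of $\N^3$ are the \emph{gaps}.

On the Hermitian curve, Matthews determined the semigroups of pairs of rational points \cite{pairs} and of collinear rational points \cite{Matthews04}. Arbitrary triples were classified by Matthews, Skabelund, and Wills \cite{MSW}, whose main result we reprove here.

\begin{theorem}[Matthews--Skabelund--Wills]\label{main}
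As $(P_1,P_2,P_3)$ runs over the triples of distinct rational points of the Hermitian curve over $\F_{q^2}$, the number of different semigroups $H(P_1,P_2,P_3)$ is one if $q=2$, two if $q=3$, and the number of positive divisors of $q+1$ if $q>3$.
\end{theorem}

The proof in \cite{MSW} is the only earlier one that we know of. It classifies triples under the automorphism group, computes the discrepancies of Duursma and Park \cite{Duursma_Park} by a duality argument and three constructions of functions, and then tells the semigroups apart by counting all their gaps. None of these steps is needed below, and neither is the Riemann--Roch theorem. We show that $a\in H(P_1,P_2,P_3)$ exactly when some form of a certain degree $n$ vanishes to prescribed orders along the three tangent lines. A dimension count settles this question unless the orders are $(n,n,n)$ or a permutation of $(n,n,n-1)$, and shows that exactly one of these two patterns occurs. Which one occurs depends on whether $\zeta^n=1$, for a root of unity $\zeta$ attached to the triple. Two different semigroups are then separated by one explicit element.

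The ingredients have precedents. Carvalho and Kato \cite{CK} used total inflection points of plane curves to produce pure gaps. Closest to our method is the work of Ballico and Ravagnani on Hermitian codes \cite[\S3]{BR}, where functions are replaced by forms and tangent lines are divided out one at a time; Lemma \ref{dimension} is essentially the three-point case of a vanishing lemma proved there. Lemma \ref{carnot} is an instance of Carnot's classical theorem (see \cite[Lemma 2.2]{CoppensKato}), and the form in its proof is a counterpart of the function $w_d$ of \cite[\S4]{MSW}. The order of $\zeta$ is the \emph{type} introduced in \cite{MSW}, which we express through the Hermitian triple product familiar from complex hyperbolic geometry \cite{Goldman}. Our contribution is to show that these elementary facts determine the whole semigroup. We prove all of them, and quote only the projective normality of smooth plane curves.

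Section \ref{sec:triangles} defines the type and turns membership in the semigroup into a question about forms. Section \ref{sec:forms} answers that question, and Section \ref{sec:semigroups} deduces Theorem \ref{main}.

{\bf Notation.}
Throughout, $q$ is a prime power, $\F=\F_{q^2}$, $m=q+1$, and $\N=\{0,1,2,\dots\}$. Vectors in $\N^3$ are compared coordinatewise, $e_1,e_2,e_3$ are the unit vectors, and $|r|=r_1+r_2+r_3$. A \emph{form} of degree $n$ is a homogeneous polynomial of degree $n$ in $\F[X,Y,Z]$, or zero; a form of negative degree is zero. The valuation at a point $P$ is $v_P$, and $v_P(F)$ for a form $F$ is computed in an affine chart containing $P$.

\section{Hermitian triangles and their tangent lines}\label{sec:triangles}

The Hermitian curve $\mc H$ is the smooth plane curve defined by
\[
C(X,Y,Z)=YZ^q+ZY^q-X^{q+1}.
\]
It is associated with the nondegenerate pairing $\la u,v\ra=u_2v_3^q+u_3v_2^q-u_1v_1^q$ on $\F^3$, which satisfies $\la v,u\ra=\la u,v\ra^q$ and $\la u,u\ra=C(u)$. If $p\in\F^3$ represents a point $P$ of $\mc H$, then the tangent line at $P$ is $\la\,\cdot\,,p\ra=0$. Spanning this line by $p$ and $w\in\F^3$, we have the polynomial identity $C(\lambda p+\mu w)=\la w,w\ra\mu^{m}$. Since $\mc H$ contains no line, the tangent line cuts out the divisor $mP$.

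Adapting the terminology of \cite{MSW}, we call a triple $T=(P_1,P_2,P_3)$ of distinct rational points of $\mc H$ a \emph{Hermitian triangle}, even if the points are collinear. Choose $p_i\in\F^3$ representing $P_i$, put $t_i=\la\,\cdot\,,p_i\ra$, and let $\ell_i$ be the tangent line $t_i=0$. As $\ell_i$ meets $\mc H$ only at $P_i$, we have $t_i(p_j)=0$ if and only if $i=j$.

\begin{definition*}
The \emph{type} of $T$ is the multiplicative order of
\begin{equation}\label{zeta}
\zeta=-\frac{t_1(p_2)\,t_2(p_3)\,t_3(p_1)}{t_2(p_1)\,t_3(p_2)\,t_1(p_3)} .
\end{equation}
\end{definition*}

This expression is unchanged if any one of the $t_i$ or $p_j$ is rescaled.

\begin{lemma}\label{types}
The types of Hermitian triangles are exactly the positive divisors of $m$. Collinear triangles have type $1$.
\end{lemma}

\begin{proof}
Let $\tau=t_1(p_2)t_2(p_3)t_3(p_1)$. The denominator in \eqref{zeta} is $\tau^q$, so $\zeta=-\tau^{1-q}$. The map $\tau\mapsto-\tau^{1-q}$ sends $\F^\times$ onto the group of $m$th roots of unity, which is cyclic of order $m$. For the first claim it therefore suffices to realize each $\beta\in\F^\times$ as a value of $\tau$. The norm $\F\to\F_q$ is surjective, so there is $\alpha\in\F$ with $\alpha^{q+1}=\beta+\beta^q$. The vectors $(0,1,0)$, $(0,0,1)$, $(\alpha,\beta,1)$ then give a triangle with $\tau=\beta$.

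If $T$ is collinear, then $0=\det(t_i(p_j))=\tau+\tau^q$, so $\zeta=1$.
\end{proof}

For the triangle in this proof, $\zeta=1-\alpha$ when $\alpha=0$ or $\alpha=\beta$. Thus our definition agrees with that of \cite[\S2]{MSW}, although we will not use this.

\begin{definition*}
For a form $F$, let $o_i(F)$ be the order of vanishing at $P_i$ of the restriction of $F$ to the line $\ell_i$, with $o_i(F)=\infty$ if $t_i\mid F$. Write $o(F)=(o_1(F),o_2(F),o_3(F))$. A vector $r\in\N^3$ is \emph{attained in degree $n$} if $r=o(F)$ for some form $F$ of degree $n$.
\end{definition*}

To each $a\in\N^3$ we attach $k,r\in\N^3$ and $n\in\N$ by writing
\begin{equation}\label{krn}
a_i=mk_i-r_i,\qquad 0\le r_i\le q,\qquad n=k_1+k_2+k_3 .
\end{equation}

We will use projective normality in the following form \cite[Exercise III.5.5(a)]{Hartshorne}: if a form $G$ of degree $n$ cuts out the divisor $D$ on a smooth plane curve, then every function $f$ with $(f)_\infty\le D$ equals $F/G$ for some form $F$ of degree $n$.

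\begin{lemma}\label{translation}
With the notation \eqref{krn}, we have $a\in H(T)$ if and only if $r$ is attained in degree $n$.
\end{lemma}

\begin{proof}
If $(f)_\infty=\sum a_iP_i$, then, since $|\F|>3$, we may add a constant to $f$ so that it vanishes at none of the $P_i$. Hence $a\in H(T)$ if and only if some function $f$ is regular away from $T$ and has $v_{P_i}(f)=-a_i$ for all $i$. The form $G=t_1^{k_1}t_2^{k_2}t_3^{k_3}$ cuts out $\sum mk_iP_i$. By projective normality, these functions $f$ are precisely the quotients $F/G$ in which $F$ is a form of degree $n$ with $v_{P_i}(F)=r_i$ for all $i$.

Now fix $i$, and take affine coordinates $(s,t)$ centered at $P_i$ in which $\ell_i$ is the line $t=0$. Then $v_{P_i}(s)=1$ and $v_{P_i}(t)=m$. In the decomposition
\[
F(s,t)=F(s,0)+t\,F_1(s,t),
\]
where $F_1$ is a polynomial, the first term has valuation $o_i(F)$ and the second has valuation at least $m$. Since $r_i<m$, we have $v_{P_i}(F)=r_i$ if and only if $o_i(F)=r_i$.
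\end{proof}

\section{Forms on three lines}\label{sec:forms}

In this section we fix $T$ and $n\ge1$, and find the vectors attained in degree $n$. A nonzero binary form cannot vanish to order greater than its degree, so
\begin{equation}\label{divide}
o_i(F)>\deg F\quad\Longrightarrow\quad t_i\mid F .
\end{equation}
In particular, only vectors $r\le(n,n,n)$ can be attained.

Let $V$ be the space of forms of degree $n$ modulo the multiples of $t_1t_2t_3$, so that
\[
\dim V=\binom{n+2}{2}-\binom{n-1}{2}=3n .
\]
The orders $o_i$ are well defined on $V$. For $r\in\N^3$, let $V(r)$ be the subspace $\{F\in V: o(F)\ge r\}$.

\begin{lemma}\label{dimension}
If $r\in\N^3$ is bounded above by some permutation of $(n+1,n,n-1)$, then $\dim V(r)=3n-|r|$.
\end{lemma}

\begin{proof}
After renumbering the points, we may assume $r\le(n+1,n,n-1)$. Let $F$ be a form of degree $n$ with $o(F)\ge(n+1,n,n-1)$. Division by $t_i$ lowers the degree by one and does not change $o_j$ for $j\ne i$, because $t_i(p_j)\neq0$. Applying \eqref{divide} in degrees $n$, $n-1$, and $n-2$ in turn, we find that $t_1t_2t_3\mid F$. Thus $V(n+1,n,n-1)=0$.

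Now pass from $(0,0,0)$ through $r$ to $(n+1,n,n-1)$ in $3n$ steps, each raising one coordinate by one. Each step imposes one linear condition, so it lowers the dimension by at most one. In total the dimension falls from $3n$ to $0$, so each step lowers it by exactly one.
\end{proof}

\begin{lemma}\label{dichotomy}
Let $r\in\N^3$ satisfy $r\le(n,n,n)$.
\begin{enumerate}[(a)]
\item If $|r|\le3n-2$, then $r$ is attained in degree $n$.
\item If $|r|=3n-1$, then exactly one of $r$ and $(n,n,n)$ is attained in degree $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $r+e_i$ has sum less than $3n$, hence an entry at most $n-1$. At most one of its entries exceeds $n$, and such an entry is $n+1$. So Lemma \ref{dimension} applies to $r$ and to each $r+e_i$, and shows that the three spaces $V(r+e_i)$ are proper subspaces of $V(r)$. Since $|\F|>3$, they do not cover $V(r)$. Any $F\in V(r)$ outside their union has $o(F)=r$.

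(b) We may assume $r=(n,n,n-1)$. By Lemma \ref{dimension}, the space $V(r)$ is spanned by one nonzero element $F$, while
\[
V(n+1,n,n-1)=V(n,n+1,n-1)=V(n-1,n,n+1)=0 .
\]
Hence no $o_i(F)$ exceeds $n$, and $o(F)$ is either $r$ or $(n,n,n)$. A form attaining either vector is a nonzero scalar multiple of $F$ in $V$, so only one of the two is attained.
\end{proof}

It remains to decide when $(n,n,n)$ is attained. This is where the type enters.

\begin{lemma}\label{carnot}
If $T$ has type $d$, then $(n,n,n)$ is attained in degree $n$ if and only if $d\mid n$.
\end{lemma}

\begin{proof}
Suppose that $T$ lies on a line $h=0$. Then $d=1$ by Lemma \ref{types}. This line is none of the $\ell_i$, so $o(h^n)=(n,n,n)$, as required.

Otherwise the $p_i$ are a basis of $\F^3$, so the $t_i$ are linearly independent and $(t_1:t_2:t_3)$ are coordinates on $\P^2$. Rescale $t_2$ and $t_1$ so that $P_1=(0:1:-1)$ and $P_2=(-1:0:1)$. Then \eqref{zeta} gives $P_3=(1:-\zeta:0)$. A form $F$ of degree $n$ has $o(F)=(n,n,n)$ exactly when its restrictions to $t_1=0$, $t_2=0$, and $t_3=0$ are
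\begin{equation}\label{restrictions}
c_1(t_2+t_3)^n,\qquad c_2(t_1+t_3)^n,\qquad c_3(\zeta t_1+t_2)^n
\end{equation}
for some $c_1,c_2,c_3\in\F^\times$. In that case, the coefficients of $t_3^n$, $t_2^n$, and $t_1^n$ in $F$ give $c_1=c_2$, $c_1=c_3$, and $c_2=\zeta^nc_3$, so $\zeta^n=1$. Conversely, if $\zeta^n=1$, then
\[
F=(t_2+t_3)^n+(t_1+t_3)^n+(\zeta t_1+t_2)^n-t_1^n-t_2^n-t_3^n
\]
has the restrictions \eqref{restrictions} with $c_1=c_2=c_3=1$.
\end{proof}

\section{Classifying the semigroups}\label{sec:semigroups}

Lemmas \ref{translation}, \ref{dichotomy}, and \ref{carnot}, together with \eqref{divide}, give the following membership test.

\begin{proposition}\label{test}
Let $T$ be a Hermitian triangle of type $d$, let $a\in\N^3$ be nonzero, and define $r$ and $n$ by \eqref{krn}. Then $a$ is a gap of $T$ if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $r_i>n$ for some $i$;
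\item $r=(n,n,n)$ and $d\nmid n$;
\item $r$ is a permutation of $(n,n,n-1)$ and $d\mid n$.
\end{enumerate}
\end{proposition}

The main theorem, which we repeat for convenience, can be read off from this list.

\begin{prevtheorem}
As $(P_1,P_2,P_3)$ runs over the triples of distinct rational points of the Hermitian curve over $\F_{q^2}$, the number of different semigroups $H(P_1,P_2,P_3)$ is one if $q=2$, two if $q=3$, and the number of positive divisors of $q+1$ if $q>3$.
\end{prevtheorem}

\begin{proof}
By Proposition \ref{test}, all triangles of type $d$ have the same semigroup $H_d$. By Lemma \ref{types}, $d$ ranges over the positive divisors of $m$.

Let $q>3$, and let $d<d'$ be two such divisors. Put $n=m-d$. Then $n\ge m/2>2$, so
\[
a=\bigl(d,\ d,\ d+(n-3)m\bigr)
\]
lies in $\N^3$, and it has $k=(1,1,n-2)$ and $r=(n,n,n)$. Since $d\mid n$ and $d'\nmid n$, we have $a\in H_d\setminus H_{d'}$. Thus the semigroups $H_d$ are pairwise distinct.

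For $q\le3$, note that the type appears only in conditions (b) and (c), and that either of them forces $3\le n\le q$. Indeed, two of the $r_i$ equal $n\ge1$, so $n\le q$. Since $r_i>0$ implies $k_i>0$, two of the $k_i$ are positive and $n\ge2$. But then all three $r_i$ are positive, so $n\ge3$.

If $q=2$, there is no such $n$, so $H_1=H_3$. If $q=3$, the only such $n$ is $3$, which is divisible by neither $2$ nor $4$, so $H_2=H_4$. Finally, for $q=3$ the vector $(1,1,1)$ has $n=3$ and $r=(3,3,3)$, so it lies in $H_1\setminus H_2$.
\end{proof}

\begin{example*}
Let $q=3$. Condition (a) of Proposition \ref{test} yields $2$, $1$, and $7$ gaps for $k=(1,0,0)$, $(2,0,0)$, and $(1,1,0)$, respectively, and so $30$ gaps after permuting coordinates. For types $2$ and $4$, the only other gap is $(1,1,1)$. For type $1$, the other gaps are the three permutations of $(1,1,2)$. The totals, $31$ and $33$, agree with those found in \cite[\S5]{MSW}.
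\end{example*}

\end{document}
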